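# The Lévy area of non-commutative fractional Brownian motion without moment expansions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deya and Schott constructed a Lévy area above the non-commutative fractional Brownian motion of Hurst index $H\in(\frac14,\frac12)$ by estimating moments of all orders as sums over non-crossing pairings. We replace that computation by a three-term operator identity and the Cauchy–Schwarz inequality. The shorter proof gives more: the area is bounded by the operator norm of the inserted element, an estimate whose validity Deya and Schott doubted, and the rate of convergence is optimal. We also give complete proofs of their divergence theorem for $H\le\frac14$ and their integration theorem for $\frac13<H<\frac12$.

## 1. Results

Let $\mathcal A$ be a unital $C^*$-algebra with a faithful tracial state $\varphi$, and let $0<H<\frac12$. A *non-commutative fractional Brownian motion* is a centred semicircular family $(X_t)_{t\ge0}$ in $\mathcal A$ with
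$$\varphi(X_sX_t)=\tfrac12\big(s^{2H}+t^{2H}-|t-s|^{2H}\big).$$
Let $\mathcal A_t$ be the unital $C^*$-algebra generated by $\{X_r:r\le t\}$. Increments of paths are written $X_{st}=X_t-X_s$.

Let $X^n$ be the piecewise linear interpolation of $X$ on $D_n=2^{-n}\mathbb Z\cap[0,1]$, and let $\lceil s\rceil_n$ be the smallest point of $D_n$ that is at least $s$. Set $X^\infty=X$ and $\lceil s\rceil_\infty=s$. Then $\lceil s\rceil_n$ is non-increasing in $n$, and $X^n_r\in\mathcal A_{\lceil s\rceil_n}$ for $r\le s$. For finite $n$ and $0\le s\le t\le1$, define
$$\mathbb X^n_{st}[U]=\int_s^tX^n_{sr}\,U\,dX^n_r .$$
Put $\theta=2H-\frac12$. Unless stated otherwise, $C$ denotes a constant depending only on $H$.

**Theorem 1 (the Lévy area).** *Let $\frac14<H<\frac12$ and $0\le s\le t\le1$.*

*(a) For $U\in\mathcal A_s$, the limit $\mathbb X_{st}[U]=\mathbb X^\infty_{st}[U]:=\lim_n\mathbb X^n_{st}[U]$ exists in norm. It defines a linear map $\mathcal A_s\to\mathcal A_t$ and satisfies Chen's identity*
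$$\mathbb X_{st}[U]=\mathbb X_{su}[U]+\mathbb X_{ut}[U]+X_{su}UX_{ut}\qquad(s\le u\le t).\tag{1}$$

*(b) For $0\le\varepsilon\le\theta$,*
$$\|\mathbb X^N_{st}[U]\|\le C(t-s)^{2H}\|U\|\qquad(0\le N\le\infty,\ U\in\mathcal A_{\lceil s\rceil_N}),\tag{2}$$
$$\|(\mathbb X_{st}-\mathbb X^N_{st})[U]\|\le C\,2^{-N\varepsilon}(t-s)^{2H-\varepsilon}\|U\|\qquad(0\le N<\infty,\ U\in\mathcal A_s).\tag{3}$$

*(c) In particular, let $m,N\ge0$ be integers, $0\le u_j\le v_j\le s$ for $1\le j\le m$, and $0\le\varepsilon\le\theta$. Then*
$$\big\|(\mathbb X_{st}-\mathbb X^N_{st})[X_{u_1v_1}\cdots X_{u_mv_m}]\big\|\le C\,2^m\,\frac{(t-s)^{2H-\varepsilon}}{2^{N\varepsilon}}\prod_j(v_j-u_j)^H .$$
*If moreover $N\le N_1,\dots,N_m\le\infty$, $1\le\iota\le m$ and $0\le\varepsilon'\le H$, then*
$$\big\|\mathbb X^N_{st}\big[X^{N_1}_{u_1v_1}\cdots(X^{N_\iota}-X)_{u_\iota v_\iota}\cdots X^{N_m}_{u_mv_m}\big]\big\|\le C\,2^m(t-s)^{2H}\,\frac{(v_\iota-u_\iota)^{H-\varepsilon'}}{2^{N_\iota\varepsilon'}}\prod_{j\ne\iota}(v_j-u_j)^H .$$

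**Theorem 2 (sharpness).** *Let $0<H<\frac12$ and $\Delta_n=\mathbb X^{n+1}_{01}[1]-\mathbb X^n_{01}[1]$. Then*
$$\|\Delta_n\|^2\ge\varphi(\Delta_n\Delta_n^*)\ge\tfrac1{16}\,2^{n(1-4H)}.$$
*Hence $\mathbb X^n_{01}[1]$ does not converge if $H\le\frac14$. If $H>\frac14$, then (3) fails for every $\varepsilon>\theta$.*

To state the integration theorem, let $n\le\infty$ and put $\widetilde{\mathbb X}^n_{st}[U]=\mathbb X^n_{st}[U^*]^*$. For $P(x)=x^p$, $Q(x)=x^q$ and $a\in\mathcal A_{\lceil s\rceil_n}$, set
$$L^n_{st}(a)=\sum_{i+j=p-1}a^i\,\mathbb X^n_{st}[a^j]\,a^q+\sum_{i+j=q-1}a^p\,\widetilde{\mathbb X}^n_{st}[a^i]\,a^j ,$$
where $i,j\ge0$. Extend this bilinearly to all polynomials $P,Q$, and put
$$M^n_{st}=P(X^n_s)\,X^n_{st}\,Q(X^n_s)+L^n_{st}(X^n_s).$$

**Theorem 3 (the integral).** *Let $\frac13<H<\frac12$ and $0\le s\le t\le1$. As the mesh of a partition $(t_i)$ of $[s,t]$ tends to $0$, the corrected Riemann sums $\sum_iM^\infty_{t_it_{i+1}}$ converge in norm. Denote the limit by $\int_s^tP(X)\,dX\,Q(X)$. For $0\le\varepsilon<3H-1$ and $n\ge0$,*
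$$\Big\|\int_s^tP(X^n)\,dX^n\,Q(X^n)-\int_s^tP(X)\,dX\,Q(X)\Big\|\le C_{H,P,Q,\varepsilon}\,2^{-n\varepsilon}(t-s)^{H-\varepsilon}.$$
*Moreover, the chain rule holds: $X_t^p-X_s^p=\sum_{i+j=p-1}\int_s^t(X_r)^i\,dX_r\,(X_r)^j$.*

### Previous results

The main theorem of Deya and Schott [DS, Proposition 2.8] gives the convergence, linearity and Chen identity of Theorem 1(a) for polynomial $U$. It also gives the estimates (c) for $0<\varepsilon<\theta$ and $\varepsilon'<H$, with $(t-s)^{2H-\varepsilon}$ in the second one. They prove Theorem 2 for $H\le\frac14$, stated with an unspecified constant [DS, Proposition 2.11], and Theorem 3 for $0<\varepsilon<\frac12(3H-1)$ [DS, Proposition 2.9]. Their statements for $H\ge\frac12$ are Young's integral and results quoted from [1, 5], and are not considered here.

The proof of [DS, Proposition 2.8] expands a $2r$-th moment over the non-crossing pairings of $2r(m+2)$ points. It removes some pairings by an iterated sign cancellation and decomposes the rest into cycles and chains. These are bounded using three covariance estimates, separately for the two types of product in (c), and finally $r\to\infty$. We know of no other proof; the sequel [7] uses the result as an input.

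Bounds in terms of $\|U\|$ were known at $H=\frac12$, for free Brownian motion [1, 5] and for $q$-Brownian motion with $0\le q<1$ [6]. For $H<\frac12$, Deya and Schott state "serious doubts about the existence of such a uniform estimate" [DS, §2.7.1]. Chandra, Hairer and Peev [3] have since bounded Wick products with general operator insertions, but they measure the insertion in a norm stronger than the operator norm.

### What is new

The whole moment computation is replaced by Lemma 4 below. Its proof treats $U$ as a single operator, so it needs no pairings, no high moments and no cases according to the form of $U$. The uniform bounds (2) and (3), including the endpoint $\varepsilon=\theta$, are new consequences. Theorem 2 follows in a few lines from an inequality already needed for Lemma 4, without the numerical estimates of [DS, §4].

By Theorem 1, the map $V\otimes U\mapsto V\mathbb X_{st}[U]$ extends to the projective tensor product $\mathcal A_s\hat\otimes\mathcal A_s$, with values in $\mathcal A_t$ and norm at most $C(t-s)^{2H}$. For $H>\frac13$ it is therefore a *product Lévy area* in the sense of [5, Definition 4.4]. This is the hypothesis of the theory of rough differential equations in [5, §4], which [DS] could not verify.

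The tools are classical. Row and column estimates for creation operators are familiar from Haagerup–Pisier [10] and Bożejko [2]. Splitting fractional noise into a past part and an innovation is standard in the commutative theory; see for example [11]. The dyadic telescoping follows [4] and [DS], and Theorem 3 is deduced by the usual sewing argument, as in [DS]. For the classical fractional Lévy area, the exponent $\theta$ appears in [13].

## 2. The Fock model

Our only external inputs are the two standard representations in this section.

Let $\mathcal F=\mathbb C\Omega\oplus\bigoplus_{k\ge1}L^2(\mathbb R)^{\otimes k}$ be the full Fock space. Define creation operators by $\ell(f)\Omega=f$ and $\ell(f)\xi=f\otimes\xi$. For real-valued $f,g$,
$$\ell(f)^*\ell(g)=\langle f,g\rangle\,1,\qquad\ell(f)^*\Omega=0,\qquad\|\ell(f)\|=\|f\|_2.\tag{4}$$
Under the vacuum state $\langle\Omega,\cdot\,\Omega\rangle$, the operators $\ell(f)+\ell(f)^*$ with $f$ real form a semicircular family with covariance $\langle f,g\rangle$. This state is a faithful trace on the $C^*$-algebra they generate [15, §2.6].

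The Mandelbrot–Van Ness kernels [12] are
$$x_t(r)=c_H\big((t-r)_+^{H-1/2}-(-r)_+^{H-1/2}\big),\qquad t\ge0,$$
where $v_+^\alpha$ means $v^\alpha$ for $v>0$ and $0$ otherwise. For a suitable constant $c_H$ they satisfy $\langle x_s,x_t\rangle=\varphi(X_sX_t)$. Note that $x_t$ vanishes on $(t,\infty)$.

Under a faithful trace, moments determine norms: $\|a\|=\lim_k\varphi((aa^*)^k)^{1/(2k)}$ [14, Proposition 3.17]. So $X_t\mapsto\ell(x_t)+\ell(x_t)^*$ extends to a trace-preserving isometric isomorphism of the generated $C^*$-algebras. We may therefore assume that
$$X_t=\ell(x_t)+\ell(x_t)^*$$
and that $\varphi$ is the vacuum state. In particular, $X_0=0$ and $\|X_{st}\|\le2(t-s)^H$.

## 3. The key inequality

Fix $s\ge0$ and $h>0$. For $i\ge0$ put
$$e_i=x_{s+(i+1)h}-x_{s+ih},\qquad Y_i=X_{s+(i+1)h}-X_{s+ih}=\ell(e_i)+\ell(e_i)^*.$$
Split $e_i=e_i^-+e_i^+$, where $e_i^-=e_i\mathbf 1_{(-\infty,s]}$. We need two scalar facts.

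First, $\langle e_i,e_j\rangle=h^{2H}\rho(i-j)$, where
$$\rho(k)=\tfrac12\big(|k+1|^{2H}+|k-1|^{2H}-2|k|^{2H}\big).$$
Here $\rho(0)=1$, and $\rho(k)\le0$ for $k\ne0$ by concavity. Telescoping gives $\sum_{|k|\le m}\rho(k)=(m+1)^{2H}-m^{2H}>0$. Hence
$$\sum_{k\ne0}|\rho(k)|\le1.\tag{5}$$

Second, $\|e_0^-\|_2\le h^H$. For $i\ge1$, the substitution $s+ih-r=hv$ and the mean value theorem give
$$\|e_i^-\|_2^2=c_H^2h^{2H}\int_i^\infty\big((v+1)^{H-\frac12}-v^{H-\frac12}\big)^2dv\le c_H^2h^{2H}\int_i^\infty v^{2H-3}dv\le c_H^2h^{2H}\,i^{2H-2}.$$
Since $H<\frac12$, this is summable:
$$\sum_{i\ge0}\|e_i^-\|_2^2\le Ch^{2H}.\tag{6}$$

**Lemma 4.** *For all $K\ge1$ and $U\in\mathcal A_s$,*
$$\Big\|\sum_{i=0}^{K-1}\big(Y_{2i}UY_{2i+1}-Y_{2i+1}UY_{2i}\big)\Big\|\le C\sqrt K\,h^{2H}\,\|U\|.$$

*Proof.* For a family of operators $A=(A_i)_{0\le i<2K}$ on $\mathcal F$, let $\|A\|_{\rm row}$ be its norm as a row matrix $\mathcal F^{\oplus2K}\to\mathcal F$. The $C^*$-identity gives
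$$\|A\|_{\rm row}^2=\big\|(A_i^*A_j)_{i,j}\big\|=\Big\|\sum_iA_iA_i^*\Big\|\le\sum_i\|A_i\|^2 .$$
Multiplying a row, a diagonal matrix and a column gives the Cauchy–Schwarz inequality
$$\Big\|\sum_iA_iUB_i^*\Big\|\le\|A\|_{\rm row}\,\|U\|\,\|B\|_{\rm row}.\tag{7}$$

*Step 1: a row whose norm does not grow with $K$.* Put $R_i=\ell(e_i)+\ell(e_i^-)^*$. By (4), $\|(\ell(e_i))_i\|_{\rm row}^2$ is the norm of the Gram matrix $(\langle e_i,e_j\rangle)_{i,j}$. This matrix is symmetric and, by (5), its absolute row sums are at most $2h^{2H}$. So its norm is at most $2h^{2H}$. By (6), $\|(\ell(e_i^-)^*)_i\|_{\rm row}^2\le Ch^{2H}$. Therefore
$$\|R\|_{\rm row}\le Ch^H.\tag{8}$$

*Step 2: the identity.* We claim that
$$Y_iUY_j=R_i\,U\,Y_j+\ell(e_i^+)^*\,U\,R_j^*+\varphi(U)\,\langle e_i^+,e_j^+\rangle\,1.\tag{9}$$
Since $Y_i=R_i+\ell(e_i^+)^*$ and $Y_j=R_j^*+\ell(e_j^+)$, this amounts to
$$\ell(e_i^+)^*\,U\,\ell(e_j^+)=\varphi(U)\,\langle e_i^+,e_j^+\rangle\,1 .$$
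By continuity we may take $U$ to be a polynomial in the $X_r$ with $r\le s$. By (4), $U$ is then a linear combination of $1$ and of words that begin with some $\ell(x_r)$ or end with some $\ell(x_r)^*$, where $r\le s$. For $1$ the formula is (4). For such a word, the left side vanishes because $x_r$ is orthogonal to $e_i^+$ and $e_j^+$, and the right side vanishes because $\ell(x_r)^*\Omega=0$. This proves (9).

*Step 3: summation.* Let $i'=i+(-1)^i$, so that $i\mapsto i'$ swaps $2k$ and $2k+1$. The sum in the lemma is $\sum_{i<2K}(-1)^iY_iUY_{i'}$. The last term of (9) is symmetric in $i$ and $j$, so it cancels. What remains is
$$\sum_{i<2K}(-1)^iR_i\,U\,Y_{i'}+\sum_{i<2K}(-1)^i\ell(e_i^+)^*\,U\,R_{i'}^* .$$
Signs and permutations do not change row norms. Also $\|Y_i\|\le2h^H$ and $\|\ell(e_i^+)\|\le h^H$. By (7), the norm is at most $3\sqrt{2K}\,h^H\|R\|_{\rm row}\|U\|$, and (8) completes the proof. ∎

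## 4. Proof of Theorem 1

### Elementary facts about the interpolation

These facts hold for all $0<H<\frac12$ and all finite $n$. For $0\le u\le v\le1$ and $0\le\varepsilon\le H$,
$$\|X^n_{uv}\|\le2(v-u)^H,\qquad\|X^n_{uv}-X_{uv}\|\le8\cdot2^{-n\varepsilon}(v-u)^{H-\varepsilon}.\tag{10}$$
Indeed, the grid cuts $\{0\le u\le v\le1\}$ into squares and triangles with vertices in $D_n^2$. On each piece $X^n_{uv}$ is affine in $(u,v)$, so $\|X^n_{uv}\|-2(v-u)^H$ is convex. This function is non-positive at the vertices, hence everywhere. It follows that $X^n-X$ is $H$-Hölder with constant $4$. As it vanishes on $D_n$, its increments have norm at most $8\min(v-u,2^{-n})^H$, which gives the second bound.

Splitting the integral at $u$ shows that $(X^n,\mathbb X^n)$ satisfies Chen's identity (1) for every $U$. Since $\|dX^n_r/dr\|\le2\cdot2^{n(1-H)}$, we also have
$$\|\mathbb X^n_{st}[U]\|\le2\,(t-s)^2\,2^{n(2-2H)}\|U\|.\tag{11}$$

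Finally, consider a cell of $D_n$ on whose two halves $X$ has increments $Y$ and $Y'$. On this cell, $(\mathbb X^{n+1}-\mathbb X^n)[U]$ equals
$$\tfrac12YUY+YUY'+\tfrac12Y'UY'-\tfrac12(Y+Y')U(Y+Y')=\tfrac12(YUY'-Y'UY).$$
Since $X^{n+1}=X^n$ on $D_n$, Chen's identity shows that this difference is additive over cells. So if $s'\le t'$ lie in $D_n$ and $K=2^n(t'-s')$, then
$$(\mathbb X^{n+1}_{s't'}-\mathbb X^n_{s't'})[U]=\frac12\sum_{i=0}^{K-1}\big(Y_{2i}UY_{2i+1}-Y_{2i+1}UY_{2i}\big),\tag{12}$$
where the $Y_i$ are those of Section 3 with starting point $s'$ and step $h=2^{-n-1}$.

### One dyadic step

Assume $\tau=t-s>0$ and $\|U\|\le1$. We claim that
$$\|(\mathbb X^{n+1}_{st}-\mathbb X^n_{st})[U]\|\le C\tau^{1/2}\,2^{-n\theta}\qquad\text{if }U\in\mathcal A_{\lceil s\rceil_n}.\tag{13}$$
Put $\eta=2^{-n}$. If $\tau\le\eta$, then (11) bounds both terms by $C\tau^2\eta^{2H-2}\le C\tau^{1/2}\eta^\theta$.

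If $\tau>\eta$, let $s'=\lceil s\rceil_n$ and $t'$ be the first and last points of $D_n$ in $[s,t]$. For $k\in\{n,n+1\}$, Chen's identity gives
$$\mathbb X^k_{st}[U]-\mathbb X^k_{s't'}[U]=\mathbb X^k_{ss'}[U]+\mathbb X^k_{t't}[U]+X^k_{ss'}UX^k_{s't}+X^k_{s't'}UX^k_{t't}.$$
By (10) and (11), this has norm at most $C\eta^H\tau^H\le C\tau^{1/2}\eta^\theta$. Since $U\in\mathcal A_{s'}$ and $K\le\tau/\eta$, Lemma 4 bounds (12) by $C(\tau/\eta)^{1/2}\eta^{2H}=C\tau^{1/2}\eta^\theta$. This proves (13).

### Conclusion

Now let $H>\frac14$. Then $\theta>0$, so the right side of (13) is summable in $n$. Thus $\mathbb X_{st}[U]$ exists for $U\in\mathcal A_s$, and linearity and (1) pass to the limit. Since $\mathcal A_{\lceil s\rceil_N}\subset\mathcal A_{\lceil s\rceil_n}$ for $n\le N$, summing (13) also gives
$$\|(\mathbb X^N_{st}-\mathbb X^k_{st})[U]\|\le C\tau^{1/2}\,2^{-k\theta}\qquad(k<N\le\infty,\ U\in\mathcal A_{\lceil s\rceil_N}).\tag{14}$$

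Choose $k\ge0$ with $2^{-k-1}<\tau\le2^{-k}$. For $N\le k$, (11) gives $\|\mathbb X^N_{st}[U]\|\le2\tau^{2H}$. For $N>k$, use this bound at level $k$ and add (14), whose right side is at most $C\tau^{2H}$. This proves (2).

For $U\in\mathcal A_s$, (2) and (14) together give
$$\|(\mathbb X_{st}-\mathbb X^N_{st})[U]\|\le C\tau^{2H}\min\big(1,2^{-N}/\tau\big)^\theta\le C\tau^{2H}\big(2^{-N}/\tau\big)^\varepsilon,$$
which is (3).

If $t$ is dyadic, then $\mathbb X^n_{st}[U]\in\mathcal A_t$ for large $n$, so $\mathbb X_{st}[U]\in\mathcal A_t$. For general $t$, (1) and (2) show that $\mathbb X_{su}[U]\to\mathbb X_{st}[U]$ as $u\uparrow t$ through dyadic points. So $\mathbb X_{st}[U]\in\mathcal A_t$ in this case too.

It remains to prove (c). The first product there lies in $\mathcal A_s$ and has norm at most $2^m\prod_j(v_j-u_j)^H$, so (3) applies. The second lies in $\mathcal A_{\lceil s\rceil_N}$, because every $N_j\ge N$. It vanishes if $N_\iota=\infty$. Otherwise, by (10), its norm is at most
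$$8\cdot2^{m-1}\,2^{-N_\iota\varepsilon'}(v_\iota-u_\iota)^{H-\varepsilon'}\prod_{j\ne\iota}(v_j-u_j)^H,$$
and (2) applies. ∎

## 5. Proof of Theorem 2

Use (12) on $[0,1]$, with $U=1$, $K=2^n$ and $h=2^{-n-1}$. Since $Y_iY_j\Omega=e_i\otimes e_j+\langle e_i,e_j\rangle\Omega$, we get
$$\Delta_n\Omega=\frac12\sum_{i<K}\big(e_{2i}\otimes e_{2i+1}-e_{2i+1}\otimes e_{2i}\big).$$
Therefore
$$\varphi(\Delta_n\Delta_n^*)=\|\Delta_n\Omega\|^2=\frac{h^{4H}}2\sum_{i,j<K}\Big(\rho(2i-2j)^2-\rho(2i-2j-1)\,\rho(2i-2j+1)\Big).$$
Fix $i$ and sum over $j$. The squares contribute at least $\rho(0)^2=1$. As $\rho$ is even, (5) gives $|\rho(k)|\le\frac12$ for $k\ne0$. So the products contribute at most $\frac12\sum_{k\ne0}|\rho(k)|\le\frac12$ in absolute value. Hence
$$\|\Delta_n\|^2\ge\varphi(\Delta_n\Delta_n^*)\ge\tfrac14Kh^{4H}\ge\tfrac1{16}\,2^{n(1-4H)}.$$
Thus $\|\Delta_n\|\ge\frac14\,2^{-n\theta}$, which gives both of the stated consequences. ∎

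## 6. Proof of Theorem 3

Write $\delta G_{sut}=G_{st}-G_{su}-G_{ut}$. We recall the sewing lemma [8, 9], with Young's proof [16].

**Lemma 5.** *Let $G_{st}\in\mathcal A$ satisfy $\|\delta G_{sut}\|\le\kappa(t-s)^\mu$ for $0\le s\le u\le t\le1$, where $\mu>1$. Then the sums $\sum_iG_{t_it_{i+1}}$ over partitions of $[s,t]$ converge as the mesh tends to $0$. Their limit $I(G)_{st}$ satisfies $\|I(G)_{st}-G_{st}\|\le2^\mu\zeta(\mu)\,\kappa\,(t-s)^\mu$.*

*Proof.* A partition into $k+1\ge2$ intervals has two adjacent intervals of total length at most $2(t-s)/k$. Merging them changes the sum by at most $\kappa(2(t-s)/k)^\mu$. By iteration, every sum is within $2^\mu\zeta(\mu)\kappa(t-s)^\mu$ of $G_{st}$. Applying this inside each interval shows that refining a partition of mesh $\eta$ changes its sum by $O(\eta^{\mu-1})$. Passing to common refinements gives the Cauchy property. ∎

By bilinearity we may take $P(x)=x^p$ and $Q(x)=x^q$. Constants may now depend on $p$, $q$ and $\varepsilon$. Note that $\varepsilon<3H-1<\theta<H$.

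Fix $s\le u\le t$ with $\tau=t-s>0$. For $n\le\infty$ put $a=X^n_s$, $b=X^n_{su}$ and $y=X^n_{ut}$. By Chen's identity,
$$\Lambda:=L^n_{st}(a)-L^n_{su}(a)-L^n_{ut}(a)=\sum_{i+j=p-1}a^i\,b\,a^j\,y\,a^q+\sum_{i+j=q-1}a^p\,y\,a^i\,b\,a^j .$$
This is exactly the part of $(a+b)^py(a+b)^q$ that is linear in $b$. From the definition of $M^n$,
$$-\delta M^n_{sut}=\big[(a+b)^py(a+b)^q-a^pya^q-\Lambda\big]+\big[L^n_{ut}(a+b)-L^n_{ut}(a)\big].$$
Expanding the powers gives a finite list of multilinear terms whose form does not depend on $n$. Each term from the first bracket contains $y$ and at least two letters $b$. Each term from the second contains one area map and at least one letter $b$.

Put $\lambda=(2^{-n}/\tau)^\varepsilon$ for finite $n$. Estimates (10), (2) and (3) give the following bounds.

| Factor | Norm, for $n\le\infty$ | Distance to its version at $n=\infty$ |
|---|---|---|
| $a$ | $C$ | $C\lambda$ |
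| $b$ or $y$ | $C\tau^H$ | $C\tau^H\lambda$ |
| $\mathbb X^n_{ut}$ or $\widetilde{\mathbb X}^n_{ut}$ | $C\tau^{2H}$, as a map on $\mathcal A_{\lceil u\rceil_n}$ | $C\tau^{2H}\lambda$, as a map on $\mathcal A_u$ |

Since $a,b\in\mathcal A_{\lceil u\rceil_n}$, the middle column gives
$$\|\delta M^n_{sut}\|\le C\tau^{3H}\qquad(n\le\infty).$$
As $3H>1$, Lemma 5 shows that $I(M^n)$ exists. For $n=\infty$ this is the convergence of the corrected Riemann sums. For fixed finite $n$, (11) gives $L^n_{st}(X^n_s)=O((t-s)^2)$, so $I(M^n)_{st}$ is the ordinary integral $\int_s^tP(X^n)\,dX^n\,Q(X^n)$.

To compare level $n$ with level $\infty$, replace the factors of each term one at a time, taking the letters first and the area map last. Then the area map at level $n$ acts only on $\mathcal A_{\lceil u\rceil_n}$, and the difference of the area maps acts only on $\mathcal A_u$. By the table, each replacement costs at most $C\tau^{3H}\lambda$. In $M^n_{st}$ itself, the same procedure costs at most $C\tau^H\lambda$ per replacement. Thus
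$$\|\delta(M^n-M^\infty)_{sut}\|\le C\,2^{-n\varepsilon}\tau^{3H-\varepsilon},\qquad\|M^n_{st}-M^\infty_{st}\|\le C\,2^{-n\varepsilon}\tau^{H-\varepsilon}.$$
Since $3H-\varepsilon>1$, Lemma 5 applied to $M^n-M^\infty$ gives
$$\|I(M^n)_{st}-I(M^\infty)_{st}\|\le C\,2^{-n\varepsilon}\tau^{H-\varepsilon},$$
which is the stated estimate. The chain rule holds for the piecewise linear path $X^n$, and this estimate lets us pass to the limit. ∎

## References

[DS] A. Deya, R. Schott, *Integration with respect to the non-commutative fractional Brownian motion*, Bernoulli 25 (2019), 2137–2162. Statements and numbering refer to the March 2018 preprint, arXiv:1803.04834.

[1] P. Biane, R. Speicher, *Stochastic calculus with respect to free Brownian motion and analysis on Wigner space*, Probab. Theory Related Fields 112 (1998), 373–409.

[2] M. Bożejko, *Ultracontractivity and strong Sobolev inequality for $q$-Ornstein–Uhlenbeck semigroup $(-1<q<1)$*, Infin. Dimens. Anal. Quantum Probab. Relat. Top. 2 (1999), 203–220.

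[3] A. Chandra, M. Hairer, M. Peev, *Noncommutative regularity structures*, arXiv:2509.07948.

[4] L. Coutin, Z. Qian, *Stochastic analysis, rough path analysis and fractional Brownian motions*, Probab. Theory Related Fields 122 (2002), 108–140.

[5] A. Deya, R. Schott, *On the rough-paths approach to non-commutative stochastic calculus*, J. Funct. Anal. 265 (2013), 594–628.

[6] A. Deya, R. Schott, *On stochastic calculus with respect to $q$-Brownian motion*, J. Funct. Anal. 274 (2018), 1047–1075.

[7] A. Deya, R. Schott, *Skorohod and rough integration with respect to the non-commutative fractional Brownian motion*, arXiv:1909.06270.

[8] D. Feyel, A. de La Pradelle, *Curvilinear integrals along enriched paths*, Electron. J. Probab. 11 (2006), 860–892.

[9] M. Gubinelli, *Controlling rough paths*, J. Funct. Anal. 216 (2004), 86–140.

[10] U. Haagerup, G. Pisier, *Bounded linear operators between $C^*$-algebras*, Duke Math. J. 71 (1993), 889–925.

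[11] K. Lê, *A stochastic sewing lemma and applications*, Electron. J. Probab. 25 (2020); arXiv:1810.10500.

[12] B. Mandelbrot, J. Van Ness, *Fractional Brownian motions, fractional noises and applications*, SIAM Rev. 10 (1968), 422–437.

[13] A. Neuenkirch, S. Tindel, J. Unterberger, *Discretizing the fractional Lévy area*, Stochastic Process. Appl. 120 (2010), 223–254.

[14] A. Nica, R. Speicher, *Lectures on the Combinatorics of Free Probability*, Cambridge University Press, 2006.

[15] D. Voiculescu, K. Dykema, A. Nica, *Free Random Variables*, CRM Monograph Series 1, American Mathematical Society, 1992.

[16] L. C. Young, *An inequality of the Hölder type, connected with Stieltjes integration*, Acta Math. 67 (1936), 251–282.
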